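\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\allowdisplaybreaks

\title{On Exact Asymptotic Regimes of Manakov $N$-soliton Trains:\\ Which Toda Bound States Survive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized complex Toda chain (GCTC) predicts that Manakov solitons which start at rest, with neighbors in phase, form a bound state whatever their polarizations. We determine when this is true for the Manakov system itself, for any number $N$ of well separated solitons with non-orthogonal neighbors. If the Gram matrix of the polarization vectors is real, the bound state regime (BSR) is exact in the adiabatic range. If it is not real, then for almost all amplitudes and positions the train is in the opposite, free asymptotic regime (FAR). For two components the first case means that the polarizations lie on a great circle of the Poincar\'e sphere. We compute the escape velocities and bound the break-up time. We also prove that the FAR configurations of the GCTC persist, and that every BSR configuration becomes exact after a small correction of the soliton parameters.
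\end{abstract}

\section{Introduction}

Whether a train of optical or matter-wave solitons stays together is a basic question about its propagation. For the scalar nonlinear Schr\"odinger (NLS) equation, Zakharov and Shabat \cite{ZS} showed that the soliton velocities are fixed by the real parts of the eigenvalues of a linear problem. Manakov \cite{Man} extended this to
\begin{equation}\label{eq:man}
i\vec u_t+\tfrac12\vec u_{xx}+(\vec u^\dagger\vec u)\,\vec u=0 .
\end{equation}
His model has two components; we allow any number. An $N$-soliton train is the solution with initial value
\begin{equation}\label{eq:train}
\vec u(x,0)=\sum_{k=1}^N q_k(x)\,\vec n_k,\qquad
q_k(x)=\frac{2\nu_k\,e^{2i\mu_k(x-\xi_k)}}{\cosh 2\nu_k(x-\xi_k)},\qquad \xi_1<\dots<\xi_N .
\end{equation}
We absorb the soliton phases into the unit vectors $\vec n_k$ and denote their Gram matrix by
\[ G_{jk}=\vec n_j^{\,\dagger}\vec n_k . \]
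The train is \emph{at rest} if all $\mu_k=0$. Two neighbors are \emph{in phase} if $G_{k+1,k}>0$, and \emph{out of phase} if $G_{k+1,k}<0$.

The eigenvalues generated by (\ref{eq:train}) are not known in closed form. The adiabatic method of Karpman and Solov'ev \cite{KS} replaces the equation by a system for the soliton parameters. For $N$ scalar solitons this system is the complex Toda chain \cite{PRL,PLA}, and for vector solitons it is the GCTC \cite{GDM}. Its Lax matrix predicts a bound state regime (BSR), a free asymptotic regime (FAR) or a mixed one.

Gerdjikov and Todorov \cite{GT} used this matrix to give BSR and FAR configurations for every $N$ and for complex polarization vectors. A purely imaginary Lax matrix gives their generic BSR family, which consists of trains at rest with neighbors in phase. A real Lax matrix gives their generic FAR family. They also found symmetric configurations with equidistant spectrum. These are statements about the GCTC, which they compared numerically with (\ref{eq:man}), and they asked how far the chain can be trusted.

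The rigorous results that we know do not decide the regime of a vector train. Klaus and Shaw \cite{KlS} proved that real single-lobe scalar potentials have only imaginary eigenvalues, and that this can fail for two lobes. Pairs of scalar solitons were analyzed by Holmer and Lin \cite{HL} and by Koch and Tataru \cite{KT}; the latter also proved stability of scalar multisolitons. Huang, Ling and Su \cite{HLS} obtained the long-time asymptotics of (\ref{eq:man}) in terms of the scattering data, which are taken as given. Moreover, an approximation of the spectrum cannot by itself establish BSR, because BSR requires exact equality of velocities.

Our aim is to settle the regime for equation (\ref{eq:man}) itself. For trains with non-orthogonal neighbors we prove the following.
\begin{enumerate}
\item An adiabatic train at rest with neighbors in phase is an exact bound state if $G$ is real. Otherwise its solitons drift, with velocities that we compute (Theorem \ref{th:1}). The drift is caused by entries of $G$ that do not occur in the GCTC.
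\item A well separated train at rest with non-real $G$ is in FAR for almost all amplitudes and positions (Theorem \ref{th:2}). Thus the reality of $G$ is necessary and sufficient for BSR to occur on a set of positive measure. It fails for the polarizations used in \cite{GT}.
\item The FAR configurations of \cite{GT} are in FAR for (\ref{eq:man}). Every GCTC spectrum, in particular that of any BSR configuration, is exactly the spectrum of a slightly corrected train with the same polarization states (Theorem \ref{th:3}).
\end{enumerate}

In Section 2 we introduce the spectral problem and show that the spectral definition of the regimes controls the location of the mass for all times. In Section 3 we reduce the spectral problem to an $N\times N$ matrix, treat the FAR, BSR and symmetric configurations in turn, and give examples.

\section{Preliminaries}

\subsection{Spectral Problem and Generalized CTC}

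The linear problem associated with (\ref{eq:man}) is
\begin{equation}\label{eq:lax}
\psi_x=(-i\lambda\sigma+Q)\psi,\qquad \sigma=\diag(1,-1,\dots,-1),\qquad
Q=\begin{pmatrix}0&\vec u^\dagger\\-\vec u&0\end{pmatrix}.
\end{equation}
Let $e_0=(1,0,\dots,0)^T$ and $\im\lambda\ge0$. Let $\phi$ be the solution with $\phi\sim e^{-i\lambda x}e_0$ at $-\infty$. Let $\chi$ be the row solution of $\chi_x=-\chi(-i\lambda\sigma+Q)$ with $\chi\sim e^{i\lambda x}e_0^T$ at $+\infty$. Put $a(\lambda)=\chi\phi$.

We use the following standard facts; for the scattering theory see \cite{Man,APT}. Schwartz data give global Schwartz solutions, and the mass $\int|\vec u|^2dx$ is conserved. The function $a$ is independent of $t$, analytic in the upper half-plane, continuous up to the real axis, and tends to $1$ at infinity. Its zeros with $\im\lambda>0$ are the eigenvalues. At an eigenvalue $\phi\sim e^{i\lambda x}(0,c)^T$ at $+\infty$ and $\chi\sim e^{-i\lambda x}(0,\tilde c)$ at $-\infty$, and
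\begin{equation}\label{eq:norming}
c(t)=e^{-2i\lambda^2t}c(0),\qquad \tilde c(t)=e^{2i\lambda^2t}\tilde c(0),\qquad
a'(\lambda)=-i\int\chi\sigma\phi\,dx .
\end{equation}

\begin{lemma}\label{lem:count}
Let the numbers $\lambda_k^0=\mu_k+i\nu_k$ range over a compact subset of the upper half-plane. As $\min_k(\xi_{k+1}-\xi_k)\to\infty$,
\[ a(\lambda)=\prod_{k=1}^N\frac{\lambda-\lambda_k^0}{\lambda-\overline{\lambda_k^0}}+o(1) \]
uniformly in $\im\lambda\ge0$ and in all parameters. Hence for large distances $|a|\ge1/2$ on the real axis, and $a$ has exactly $N$ zeros, counted with multiplicity, all close to the points $\lambda_k^0$.
\end{lemma}

\begin{proof}
The vector $m=e^{i\lambda x}\phi$ solves $m_x=(i\lambda(1-\sigma)+Q)m$, and its first component tends to $a$ at $+\infty$. The Hermitian part of the coefficient matrix is nonpositive, so the forward propagators are contractions. By Duhamel's formula, a change of $\vec u$ changes a propagator by at most the $L^1$ norm of that change. For the single soliton $q_k\vec n_k$ we have
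\begin{equation}\label{eq:one}
m=\frac{1}{\lambda-\overline{\lambda_k^0}}
\begin{pmatrix}\lambda-\mu_k-i\nu_k\tanh2\nu_k(x-\xi_k)\\ -\frac i2 q_k\vec n_k\end{pmatrix}.
\end{equation}
Cut the line at the midpoints between the solitons. On the $k$th piece $\vec u-q_k\vec n_k$ is $o(1)$ in $L^1$. By (\ref{eq:one}), the propagator over this piece multiplies $e_0$ by the $k$th factor of the product, up to $o(1)$. Composing the propagators gives the formula, and Rouch\'e's theorem gives the count.
\end{proof}

By scaling and Galilean invariance we may take the reference amplitude and velocity to be $\nu_0=1/2$ and $\mu_0=0$, as in \cite{GT}. We call the train \emph{adiabatic} if
\begin{equation}\label{eq:ad}
\nu_k-i\mu_k=\tfrac12+hb_k,\qquad e^{-(\xi_{k+1}-\xi_k)/2}=h\tau_k,\qquad \xi_1=0,
\end{equation}
where $b_k\in\mathbb C$, $\tau_k>0$ and $h$ is small. The overlap of neighbors is then $\epsilon=h^2$, up to a logarithm. Define the tridiagonal matrix $T$ by
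\begin{equation}\label{eq:T}
T_{kk}=b_k,\qquad T_{k,k+1}=\tau_k,\qquad T_{k+1,k}=G_{k+1,k}\tau_k .
\end{equation}
The Lax matrix of the GCTC has diagonal entries $\mu_k+i\nu_k$, and the products of its opposite off-diagonal entries are $-G_{k+1,k}e^{-(\xi_{k+1}-\xi_k)}$. It therefore has the same characteristic polynomial as $i(\frac12+hT)$.

We write $P(z)=\det(z-T)$. By $P_{[j,k]}$ we denote the characteristic polynomial of the block of $T$ with indices $j,\dots,k$; it equals $1$ for an empty block. The number $N$ is fixed, and $O(h^{p-})$ means $O(h^{p'})$ for every $p'<p$. All estimates are uniform on compact sets of $(b,\tau)$ on which the stated hypotheses hold.

\subsection{Asymptotic Regimes: Exact Approach}

From now on the regimes refer to the eigenvalues $\lambda_1,\dots,\lambda_N$ of (\ref{eq:lax}).
\begin{description}
\item[BSR] All the velocities $2\re\lambda_j$ are equal.
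\item[FAR] The velocities $2\re\lambda_j$ are pairwise different.
\end{description}
The next proposition shows what this means for the solution.

\begin{proposition}\label{pr:mass}
Let $\lambda_j=\kappa+i\eta_j$, $j=1,\dots,p$, be distinct simple zeros of $a$ with a common real part and $\eta_j>0$. Let $\Lambda\ge2$ be an upper bound for $|c_j(0)|$, $|\tilde c_j(0)|$, $|a'(\lambda_j)|^{-1}$ and $|\eta_j-\eta_l|^{-1}$, $j\ne l$. Then for all $t\in\mathbb R$ and $R>0$
\[ \int_{|x-2\kappa t|<R}|\vec u(x,t)|^2dx\ \ge\ 4\sum_{j=1}^p\eta_j-\frac{C\log\Lambda}{R}, \]
where $C$ depends only on $p$ and on positive upper and lower bounds for the $\eta_j$.
\end{proposition}

\begin{proof}
The Galilean transformation $\vec u\mapsto e^{-2i\kappa x-2i\kappa^2t}\vec u(x+2\kappa t,t)$ reduces the claim to $\kappa=0$. Then $|c_j|$ and $|\tilde c_j|$ are constant by (\ref{eq:norming}). Since $Q$ is anti-Hermitian, the $x$-derivatives of $\log|\phi_j|$ and $\log|\chi_j|$ have modulus at most $\eta_j$. Comparing with the limits at $\pm\infty$ we get, at every time,
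\begin{equation}\label{eq:decay}
|\phi_j(x)|,\ |\chi_j(x)|\le\Lambda e^{-\eta_j|x|},\qquad |\phi_j(x)|\le|\phi_j(0)|e^{\eta_j|x|}.
\end{equation}
The geometric mean of the two bounds for $\phi_j$ gives $|\chi_j||\phi_j|\le\Lambda^{3/2}|\phi_j(0)|^{1/2}e^{-\eta_j|x|}$. The formula for $a'$ in (\ref{eq:norming}) then yields
\begin{equation}\label{eq:low}
|\phi_j(0)|\ge\eta_j^2/(4\Lambda^5).
\end{equation}

Let $\Gamma_{jl}=\phi_j^\dagger\phi_l/(\eta_j+\eta_l)$. This is the entrywise product of a Gram matrix and a positive definite Cauchy matrix. The inequalities of Oppenheim and Hadamard \cite{HJ} give
\begin{equation}\label{eq:opp}
\prod_{j<l}\Big(\frac{\eta_j-\eta_l}{\eta_j+\eta_l}\Big)^2\prod_j\frac{|\phi_j|^2}{2\eta_j}\ \le\ \det\Gamma\ \le\ \prod_j\frac{|\phi_j|^2}{2\eta_j}.
\end{equation}

We next derive the classical mass identity of the Darboux transformation. Put $\Phi=(\phi_1,\dots,\phi_p)$, $H=\diag(\eta_j)$, $Y=\Phi\Gamma^{-1}\Phi^\dagger$ and $\ell=\log\det\Gamma$. Then
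\[ \Phi_x=\sigma\Phi H+Q\Phi,\qquad \Gamma_x=\Phi^\dagger\sigma\Phi,\qquad H\Gamma+\Gamma H=\Phi^\dagger\Phi,\qquad \ell_x=\tr\sigma Y . \]
If $\vec y$ is the lower left block of the Hermitian matrix $Y$, one more differentiation gives
\[ \ell_{xx}=\tr([\sigma,Q]Y)+\tr Y^2-\tr(\sigma Y)^2=4\re\vec u^\dagger\vec y+4|\vec y|^2=|\vec u+2\vec y|^2-|\vec u|^2\ge-|\vec u|^2 . \]
Integration against $R-|x|$ over $|x|<R$ shows that
\[ R\int_{|x|<R}|\vec u|^2dx\ge2\ell(0)-\ell(R)-\ell(-R). \]
By (\ref{eq:decay})--(\ref{eq:opp}), the right side is at least $4R\sum_j\eta_j-C\log\Lambda$.
\end{proof}

\section{Exact Asymptotic Regimes for $N$-Soliton Trains}

\subsection{Eigenvalues of Manakov Soliton Trains}

The idea that the integrals of the Toda chain approximate those of the NLS equation comes from \cite{PLA,G02}. We need a rigorous version which, in addition, isolates the part of the spectral problem that is odd under complex conjugation. We obtain it by a Schur complement, a standard tool for multiple-well problems \cite{SZ}. The useful point is that the problem can be written linearly in $G$. Below, $E_{jk}$ are the matrix units.

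\begin{proposition}\label{pr:red}
Fix $Z>0$. For an adiabatic train and small $h$ there is an $N\times N$ matrix $\mathcal M(z)$, analytic near $|z|\le Z$ and continuous in the soliton parameters, with the following properties.
\begin{enumerate}
\item[(i)] The point $\lambda=i(\frac12+hz)$ is an eigenvalue if and only if $\det\mathcal M(z)=0$.
\item[(ii)] $\mathcal M(z)=z-T+O(h^{1-})$, uniformly in the vectors $\vec n_k$.
\item[(iii)] Let the train be at rest, let $d\ge2$, and let $G_{jk}$ be real for $|j-k|<d$. Then
\[ \mathcal M=\mathcal M^R-ih^{d-1}\big(W+O(h^{1-})\big),\qquad
W=\sum_{k=1}^{N-d}\im G_{k+d,k}\;\tau_k\cdots\tau_{k+d-1}\,E_{k+d,k}. \]
Here $\mathcal M^R$ is analytic, satisfies (ii), and is real for real $z$. If $G$ is real, then $\mathcal M=\mathcal M^R$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a scalar equation.} Put $s=-i\lambda=\frac12+hz$ and $R_\pm=(s\pm\partial_x)^{-1}$. The kernel of $R_+$ is $e^{-s(x-y)}\mathbf 1_{x>y}$, and $R_-$ is its transpose for the bilinear pairing $\langle v,w\rangle=\int vw\,dx$. We eliminate the lower components from (\ref{eq:lax}). Then $\lambda$ is an eigenvalue exactly when $D=1-K$ is not invertible on $L^2(\mathbb R)$, where $K$ is the compact operator
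\[ K=\sum_{l,m}G_{lm}K_{lm},\qquad K_{lm}=R_-\,\bar q_l\,R_+\,q_m . \]

Let $\rho=\sech x$, and let $K^0=R_-\rho R_+\rho$ at $s=\frac12$. The functions
\[ f=e^{-x/2}\sech x,\qquad g=e^{x/2}\sech x,\qquad \omega=\rho f \]
satisfy $R_+\omega=g$ and $R_-\rho g=f$ at $s=\frac12$. Hence
\[ K^0f=f,\qquad (K^0)^T\omega=\omega,\qquad \langle\omega,f\rangle=\langle g,f\rangle=2 . \]
The kernel of $1-K^0$ is spanned by $f$, because (\ref{eq:lax}) has only one independent solution decaying at $-\infty$. We write $f_k,g_k,\omega_k$ for the translates centered at $\xi_k$.

\emph{Step 2: overlap estimates.} Fix any $\alpha<\frac12$ and take $h$ small. The functions $f_k$, $\omega_k$, $R_+\omega_k$ are $O(e^{-\alpha|x-\xi_k|})$. Also $q_k=O(e^{-2\alpha|x-\xi_k|})$, and the kernel of $R_+$ is at most $e^{-\alpha|x-y|}$ in modulus. By smooth dependence on $(s,\nu_k,\mu_k)$ in the weighted supremum norm,
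\begin{equation}\label{eq:e0}
(1-K_{kk})f_k,\quad(1-K_{kk}^T)\omega_k,\quad R_+\omega_k-g_k\quad\text{are}\quad O\big(he^{-\alpha|x-\xi_k|}\big).
\end{equation}
Since $e^{-|\xi_j-\xi_k|/2}$ is of order $h^{|j-k|}$, the triangle inequality in the exponents gives
\begin{equation}\label{eq:e1}
\|K_{lm}\|=O(h^{|l-m|-}),\qquad
\langle\omega_j,K_{lm}f_k\rangle=O\big(h^{(|j-l|+|l-m|+|m-k|)-}\big).
\end{equation}
For $l<m$ and $x>y$ we have $|x-\xi_l|+|y-\xi_m|\ge\xi_m-\xi_l$. The Hilbert--Schmidt norm of $\bar q_lR_+q_m$ therefore gives the better bound
\begin{equation}\label{eq:e2}
\|K_{lm}\|=O(h^{2(m-l)-}),\qquad l<m .
\end{equation}
For $l>m$ we write
\[ \langle\omega_l,K_{lm}f_m\rangle=e^{-s(\xi_l-\xi_m)}\iint_{x>y}
\big[e^{-s(x-\xi_l)}\bar q_lR_+\omega_l\big](x)\,\big[e^{s(y-\xi_m)}q_mf_m\big](y)\,dx\,dy . \]
The two brackets equal $\sech^2(x-\xi_l)$ and $\sech^2(y-\xi_m)$, up to $O(h)$ in $L^1$. For these two functions, dropping the restriction $x>y$ costs $O(h^2)$. As $\xi_l-\xi_m=O(\log(1/h))$, we obtain
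\begin{equation}\label{eq:e3}
\langle\omega_l,K_{lm}f_m\rangle=4h^{l-m}\tau_m\cdots\tau_{l-1}\big(1+O(h^{1-})\big),\qquad l>m .
\end{equation}

\emph{Step 3: the Schur complement.} Define $F:\mathbb C^N\to L^2$ and $\Psi:L^2\to\mathbb C^N$ by $Fv=\sum_kv_kf_k$ and $(\Psi w)_j=\frac12\langle\omega_j,w\rangle$. Put $B=D+F\Psi$. We claim that $B^{-1}$ exists and is uniformly bounded.

The operator $C^0=\frac12f\langle\omega,\cdot\rangle-K^0$ is compact. If $(1+C^0)w=0$, pairing with $\omega$ gives $\langle\omega,w\rangle=0$. Then $(1-K^0)w=0$, so $w$ is a multiple of $f$, and thus $w=0$. Hence $1+C^0$ is invertible. Let $C_k$ be its translates $C^0$ moved to $\xi_k$. Translations tend weakly to zero and $C^0$ is compact, so $\|C_jC_k\|\to0$ for $j\ne k$. Together with (\ref{eq:e1}) this gives
\[ B=1+\sum_kC_k+o(1)=\prod_k(1+C_k)+o(1), \]
which proves the claim.

Since $D=B(1-B^{-1}F\Psi)$, the operator $D$ is invertible exactly when the matrix
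\[ M=1-\Psi B^{-1}F \]
is invertible. We set $\mathcal M=M/(2h)$, and (i) follows.

Let $\Theta=\Psi F=1+O(h^{1-})$. For $m\neq k$ the norms of $q_mf_k$ and $\bar q_mR_+\omega_k$ are $O(h^{1-})$. With (\ref{eq:e0}) and (\ref{eq:e1}), this shows that $DF$ and $\Psi D$ are $O(h^{1-})$. From $BF=DF+F\Theta$ and $\Psi B=\Psi D+\Theta\Psi$ we get
\begin{equation}\label{eq:BF}
B^{-1}F=F+O(h^{1-}),\qquad \Psi B^{-1}=\Psi+O(h^{1-}),
\end{equation}
and also $\Theta M\Theta=\Psi DF-\Psi DB^{-1}DF$. Therefore $M=\Psi DF+O(h^{2-})$.

\emph{Step 4: the entries of $\Psi DF$.} By (\ref{eq:e1}), entries with $|j-k|\ge2$ are $O(h^{2-})$.

Up to $O(h^{2-})$, the $k$th diagonal entry is $\frac12\langle\omega_k,(1-K_{kk})f_k\rangle$. This is a smooth function of $(s,\nu_k,\mu_k)$. Since $\partial_sR_\pm=-R_\pm^2$, its $s$-derivative at $(\frac12,\frac12,0)$ is $\frac12(\langle g,f\rangle+\langle f,g\rangle)=2$. At $s=\nu_k-i\mu_k$ it is $O(h^2)$. Indeed, $1-K_{kk}$ then annihilates the one-soliton eigenfunction $e^{-(\nu_k+i\mu_k)(x-\xi_k)}\sech2\nu_k(x-\xi_k)=f_k+O(h)$, while $(1-K_{kk}^T)\omega_k=O(h)$. So the diagonal entry is $2h(z-b_k)+O(h^{2-})$.

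For $|j-k|=1$ we have $\langle\omega_j,(1-K_{kk})f_k\rangle=O(h^{2-})$ by (\ref{eq:e0}). By (\ref{eq:e1}), only the terms $K_{jk}$ and $K_{jj}$ remain.
\begin{itemize}
\item Let $j=k+1$. The term $K_{jj}$ contributes $O(\|q_{k+1}f_k\|)=O(h^{2-})$, because $f\le2e^{-3x/2}$. By (\ref{eq:e3}), the entry is $-2hG_{k+1,k}\tau_k+O(h^{2-})$.
\item Let $j=k-1$. The term $K_{jk}$ contributes $O(h^{2-})$ by (\ref{eq:e2}). By (\ref{eq:e0}), the entry is $-\frac12\langle\omega_{k-1},f_k\rangle+O(h^{2-})$. With $\Delta=\xi_k-\xi_{k-1}$,
\[ \langle\omega_{k-1},f_k\rangle=2e^{-\Delta/2}\int\frac{\sech^2x\,dx}{1+e^{2(x-\Delta)}}=4h\tau_{k-1}+O(h^2). \]
\end{itemize}
Thus $M=2h(z-T)+O(h^{2-})$, which is (ii).

\emph{Step 5: the imaginary part of $G$.} Steps 2--4 used only that $G_{kk}=1$ and $|G_{jk}|\le1$. They therefore apply to $\re G$, and give objects $B^R$, $M^R$, $\mathcal M^R$. Under the hypotheses of (iii) these are real for real $z$, and the matrix $T$ is unchanged. We have $B=B^R-iK^I$, where $K^I=\sum\im G_{lm}K_{lm}$ has norm $O(h^{d-})$. The resolvent identity and (\ref{eq:BF}) give
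\[ M-M^R=-i\Psi B^{-1}K^I(B^R)^{-1}F=-i\Psi K^IF+O(h^{(d+1)-}). \]
By (\ref{eq:e1}) and (\ref{eq:e2}), a term $\langle\omega_j,K_{lm}f_k\rangle$ with $|l-m|\ge d$ is $O(h^{(d+1)-})$ unless $j=l$, $k=m$ and $l=m+d$. Formula (\ref{eq:e3}) now gives $\Psi K^IF=2h^dW+O(h^{(d+1)-})$, which is (iii).
\end{proof}

\begin{corollary}\label{cor:spec}
Let $T$ have simple eigenvalues $z_1,\dots,z_N$. For small $h$ the zeros of $a$ are simple, and
\begin{equation}\label{eq:spec}
\lambda_j=i\big(\tfrac12+hz_j\big)+O(h^{2-}),\qquad \int|\vec u|^2dx=4\sum_j\im\lambda_j+O(h^{2-}).
\end{equation}
Moreover, there is $C$ independent of $h$ such that for all real $\kappa$, all $t$ and all $R>0$
\begin{equation}\label{eq:window}
\int_{|x-2\kappa t|<R}|\vec u(x,t)|^2dx\ \ge\ 4\sum_{\re\lambda_j=\kappa}\im\lambda_j-\frac{C\log(1/h)}{R}.
\end{equation}
\end{corollary}

\begin{proof}
Proposition \ref{pr:red} and Rouch\'e's theorem give $N$ distinct eigenvalues of the stated form. By Lemma \ref{lem:count} they are simple and there are no others. Both the mass and $4\sum_j\im\lambda_j$ equal $4\sum_k\nu_k+O(h^{2-})$.

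For (\ref{eq:window}) we check that $\Lambda\le h^{-C}$ in Proposition \ref{pr:mass}. The distances between the eigenvalues are of order $h$. The quotient of $a$ by $\prod_l(\lambda-\lambda_l)/(\lambda-\bar\lambda_l)$ has no zeros and tends to $1$ at infinity. Its modulus is at least $1/2$ on the real axis, hence everywhere. So $|a'(\lambda_j)|$ is bounded below by a multiple of $h^{N-1}$.

At $t=0$ choose $x_+=\xi_N+O(1)$ with $\int_{x_+}^\infty|\vec u|\,dx\le\frac12$, and put $\eta_j=\im\lambda_j$. The norm of $e^{-i\lambda_jx}\phi_j$ increases to $|c_j|$. By (\ref{eq:lax}), the lower components of this vector at $x_+$ are within $|c_j|/2$ of $c_j$. Hence $|c_j|\le2e^{\eta_jx_+}|\phi_j(x_+)|\le2e^{2\eta_jx_+}\le h^{-C}$. The same argument to the left of $\xi_1$ bounds $\tilde c_j$.
\end{proof}

So in BSR all but $O(h^{2-})$ of the mass stays forever in a window of fixed width; take $R=h^{-2}$. In FAR the mass splits among $N$ such windows, which move apart.

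\subsection{Generic FAR Configurations}

Suppose that the GCTC predicts FAR, that is, the numbers $\im z_j$ are pairwise different. By (\ref{eq:spec}), the train is then in FAR for small $h$, with velocities $-2h\im z_j+O(h^{2-})$.

This covers the generic FAR family of \cite{GT}, in which the amplitudes are equal and the neighbors are out of phase. For that family $iT$ is similar to a real symmetric tridiagonal matrix with nonzero off-diagonal entries, so its eigenvalues are real and simple.

\subsection{Generic BSR Configurations}

Now consider a train at rest with neighbors in phase. Then $T$ itself is similar to a real symmetric tridiagonal matrix with nonzero off-diagonal entries. Its spectrum is real and simple, and the GCTC predicts BSR for all such polarizations. The next theorem covers this family.

\begin{theorem}\label{th:1}
Consider an adiabatic train at rest. Assume that all $G_{k+1,k}$ are real and that $T$ has real simple eigenvalues $z_1,\dots,z_N$. Let $h$ be small.
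\begin{enumerate}
\item[(a)] If $G$ is real, then $\re\lambda_j=0$ exactly for all $j$, so the train is in BSR.
\item[(b)] If $G$ is not real, let $d\ge2$ be the least $|j-k|$ with $G_{jk}\notin\mathbb R$. Then
\begin{equation}\label{eq:drift}
\re\lambda_j=-h^dw_j+O(h^{(d+1)-}),\qquad w_j=\frac{\mathcal W(z_j)}{P'(z_j)},
\end{equation}
where
\begin{equation}\label{eq:W}
\mathcal W(z)=\sum_{k=1}^{N-d}\im G_{k+d,k}\,(\tau_k\cdots\tau_{k+d-1})^2\,P_{[1,k-1]}(z)\,P_{[k+d+1,N]}(z).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The function $p^R=\det\mathcal M^R=P+O(h^{1-})$ is real on the real axis. It has exactly one zero $\hat z_j$ in a small disc centered at $z_j$, so $\hat z_j$ is real. This proves (a).

For (b), the cofactor formula for tridiagonal matrices gives
\[ \adj(z-T)_{k,k+d}=\tau_k\cdots\tau_{k+d-1}\,P_{[1,k-1]}\,P_{[k+d+1,N]} . \]
Hence $\tr(\adj(z-T)\,W)=\mathcal W$. Since $d\ge2$, part (iii) of Proposition \ref{pr:red} implies
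\[ \det\mathcal M=p^R-ih^{d-1}\big(\mathcal W+O(h^{1-})\big). \]
Let $\zeta_j=z_j+O(h^{1-})$ be the zero of $\det\mathcal M$ near $z_j$. Cauchy's estimate gives $p^R(\zeta_j)=(\zeta_j-\hat z_j)(P'(z_j)+O(h^{1-}))$. Therefore
\[ \zeta_j=\hat z_j+ih^{d-1}\big(w_j+O(h^{1-})\big). \]
Finally, $\re\lambda_j=-h\im\zeta_j$.
\end{proof}

\begin{corollary}\label{cor:break}
In case (b) the following hold for small $h$.
\begin{enumerate}
\item[(i)] If $\mathcal W\not\equiv0$, the train is not in BSR. This is so whenever $\sum_k\im G_{k+d,k}(\tau_k\cdots\tau_{k+d-1})^2\ne0$, and in particular always for $N=3$.
\item[(ii)] If the $w_j$ are pairwise different, the train is in FAR. For each $\delta>0$ there is then $C_\delta$ such that, whenever
\[ |t|\ge C_\delta\,h^{-d}\log(1/h), \]
there are $N$ disjoint windows centered at $2t\re\lambda_j$, each holding mass at least $2-\delta$. The total mass is $2N+O(h)$.
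\end{enumerate}
\end{corollary}

\begin{proof}
Since $\deg\mathcal W\le N-3$, the residues $w_j$ of $\mathcal W/P$ sum to zero. If they are all equal they all vanish, and then $\mathcal W\equiv0$. The sum in (i) is the coefficient of $z^{N-d-1}$ in $\mathcal W$. For (ii), use (\ref{eq:drift}), and (\ref{eq:window}) with $R$ a large multiple of $\log(1/h)$.
\end{proof}

We now show that FAR is the rule for non-real $G$. Neither the adiabatic scaling nor a condition on the phases is needed. Fix $0<\nu_-<\frac12<\nu_+$ and a large $r$, and let
\[ \mathcal U=\{(\nu,\xi):\ \nu_-<\nu_k<\nu_+,\ \ \xi_{k+1}-\xi_k>r\ \text{ for all }k\}. \]

\begin{theorem}\label{th:2}
Fix unit vectors $\vec n_1,\dots,\vec n_N$ with all $G_{k+1,k}\ne0$, $N\ge2$, and consider the trains at rest with $(\nu,\xi)\in\mathcal U$.
\begin{enumerate}
\item[(a)] If $G$ is real, the train is in BSR on a nonempty open subset of $\mathcal U$.
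\item[(b)] If $G$ is not real, the train is in FAR outside the zero set of a real-analytic function on $\mathcal U$ that does not vanish identically. In particular FAR holds almost everywhere, and on an open dense set.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $b^0\in\mathbb R^N$ such that the differences $b^0_j-b^0_l$, $j\ne l$, are pairwise distinct. Let $\mathcal O$ be a small real ball around $(b,\tau)=(b^0,0)$; here the $\tau_k$ may have either sign. On $\mathcal O$ the eigenvalues $z_j$ of $T$ are simple, real-analytic and close to $b_j$. Likewise, the eigenvalues of each block of $T$ are close to its diagonal entries. If $T$ is real, the $z_j$ are real. Part (a) thus follows from Theorem \ref{th:1}(a).

For (b), let $d\ge1$ be the least $|j-k|$ with $G_{jk}\notin\mathbb R$. Define $w_j$ on $\mathcal O$ by (\ref{eq:drift}) if $d\ge2$, and by $w_j=\im z_j$ if $d=1$. At a point of $\mathcal O$ with all $\tau_k>0$, Corollary \ref{cor:spec} and Theorem \ref{th:1} give, as $h\to0$,
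\begin{equation}\label{eq:both}
\re\lambda_j=-h^d\big(w_j+o(1)\big),\qquad \im\lambda_j=\tfrac12+h\big(\re z_j+o(1)\big).
\end{equation}

\emph{Step 1: $w_j-w_l\not\equiv0$ on $\mathcal O$ for $j\ne l$.} Call an interval of indices $[k,k+d]$ \emph{active} if $\im G_{k+d,k}\ne0$. Choose an active interval and one of the indices $j,l$ so that their distance is minimal; say the index is $j$. Let $I=[i_1,i_2]$ be the smallest interval containing both. By minimality, $[k,k+d]$ is the only active interval inside $I$.

Take $\tau_i\neq0$ if $i,i+1\in I$, and $\tau_i=0$ otherwise. Then $w_m=0$ for $m\notin I$. Put
\[ A=P_{[i_1,k-1]}P_{[k+d+1,i_2]},\qquad \Omega=\im G_{k+d,k}\,(\tau_k\cdots\tau_{k+d-1})^2\ne0 . \]
If $d\ge2$, then $w_m=\Omega A(z_m)/P_I'(z_m)$ for $m\in I$. If $d=1$, then $\im P_I(z)=-\Omega A(z)$ for real $z$. In both cases
\begin{equation}\label{eq:imp}
w_j=0\quad\Longrightarrow\quad A(z_j)=0 .
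\end{equation}

Suppose first that $j\in[k,k+d]$. Then $A=1$, so $w_j\ne0$, and we are done if $l\notin I$. If $l\in I$ and $d=1$, then $w_l=-w_j$, because the block has real trace. If $l\in I$ and $d\ge2$, then as $\tau\to0$
\[ \frac{w_j}{\Omega}\to\prod_{m\in I\setminus\{j\}}\frac1{b_j-b_m},\qquad
\frac{w_l}{\Omega}\to\prod_{m\in I\setminus\{l\}}\frac1{b_l-b_m}. \]
These rational functions of $b$ are different, since for $m\in I\setminus\{j,l\}$ only the first has a pole at $b_j=b_m$.

Suppose next that $j<k$; the case $j>k+d$ is its mirror image. By minimality $l\notin I$, so $w_l=0$. Here $A=P_{[j,k-1]}$, and
\[ P_I=P_{[j,k-1]}P_{[k,k+d]}-G_{k,k-1}\tau_{k-1}^2\,P_{[j,k-2]}P_{[k+1,k+d]} . \]
The factor $P_{[k+1,k+d]}$ does not vanish at $z_j$, because $z_j$ is close to $b_j$. So $A(z_j)=0$ would make $z_j$ a common zero of $P_{[j,k-1]}$ and $P_{[j,k-2]}$. The three-term recurrence excludes this, as its coefficients $G_{i+1,i}\tau_i^2$ are nonzero. By (\ref{eq:imp}), $w_j\ne0$.

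\emph{Step 2: analytic continuation.} By Step 1 and analyticity, there is a point of $\mathcal O$ with all $\tau_k>0$ at which the $w_j$ are pairwise different. By Lemma \ref{lem:count}, every train in $\mathcal U$ has exactly $N$ eigenvalues, lying inside a fixed contour in the upper half-plane. Define
\[ \mathcal F=\prod_{j\ne l}\ \prod_{j'\ne l'}\big(\lambda_j-\lambda_l+\bar\lambda_{j'}-\bar\lambda_{l'}\big). \]
This is a polynomial in the power sums of the $\lambda_j$ and in their conjugates. The potential is a real-analytic $L^1$-valued function of $(\nu,\xi)$, and $a$ is given by a convergent Volterra series in $\vec u$ and $\vec u^\dagger$. The power sums are contour integrals of $\lambda^pa'/a$. Hence $\mathcal F$ is real-analytic on the connected set $\mathcal U$.

The factors with $(j',l')=(j,l)$ equal $2\re(\lambda_j-\lambda_l)$, so $\mathcal F\ne0$ implies FAR. For small $h$, the adiabatic train built from the chosen point lies in $\mathcal U$, and for it these factors are nonzero by (\ref{eq:both}). Each other factor has imaginary part
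\[ h\big(\re(z_j-z_l-z_{j'}+z_{l'})+o(1)\big), \]
which is nonzero by the choice of $b^0$. Thus $\mathcal F\not\equiv0$.
\end{proof}

\subsection{Corrected and Symmetric Configurations}

Non-real polarizations destroy the generic BSR configurations, but exact bound states exist nearby. In fact any spectrum predicted by the GCTC can be realized exactly.

\begin{theorem}\label{th:3}
Let $b\in\mathbb C^N$, $\tau_k>0$ and $G_{k+1,k}\ne0$, and let $z_1,\dots,z_N$ be the eigenvalues of $T$, with multiplicity. For small $h$ there are $b'$, $\tau'$ and real phases $\vartheta_k$ with
\[ |b'-b|+|\tau'-\tau|+|\vartheta|=O(h^{1-}) \]
such that, for the adiabatic train with parameters $b'$, $\tau'$, $e^{i\vartheta_k}\vec n_k$, the zeros of $a$ are exactly $i(\frac12+hz_j)$, with the same multiplicities. In particular, if the GCTC predicts BSR, the corrected train is in BSR.
\end{theorem}

\begin{proof}
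The polynomial $P$ depends only on $b$ and on $\beta_k=G_{k+1,k}\tau_k^2\ne0$. We first show that $(b,\beta)\mapsto P$ is a submersion onto the monic polynomials of degree $N$.

The matrix $T$ is similar to the symmetric tridiagonal matrix $L$ with off-diagonal entries $\sqrt{\beta_k}$. Suppose that the differentials of $\tr L,\dots,\tr L^N$ are linearly dependent. Then there is a nonzero polynomial $\pi$ of degree less than $N$ such that the symmetric matrix $X=\pi(L)$ has zero tridiagonal part. Assume that the diagonals $0,\dots,p-1$ of $X$ vanish, where $p\ge2$. The $(k,k+p-1)$ entry of $[L,X]=0$ reads
\[ \sqrt{\beta_{k-1}}\,X_{k-1,k+p-1}=\sqrt{\beta_{k+p-1}}\,X_{k,k+p}, \]
with left side zero for $k=1$. So the $p$th diagonal vanishes too, and by induction $X=0$. This is impossible, because the first basis vector is cyclic for $L$.

Hence there is an analytic right inverse $P_1\mapsto(b',\beta')$, defined on a closed ball around $P$ and sending $P$ to $(b,\beta)$. We realize $\beta'$ by solving
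\[ \beta_k'=e^{i(\vartheta_k-\vartheta_{k+1})}G_{k+1,k}\,\tau_k'^{\,2},\qquad \vartheta_1=0, \]
for $\tau'$ near $\tau$ and small $\vartheta$. This assigns a train to each $P_1$.

Take $Z$ so large that all roots of all these $P_1$ lie in $|z|<Z-1$. Let $\mathcal P(P_1)$ be the monic polynomial with the same zeros in $|z|<Z$ as $\det\mathcal M$ for this train. By Proposition \ref{pr:red} and the contour integrals for power sums, $\mathcal P$ is continuous and
\[ |\mathcal P(P_1)-P_1|\le\delta_h,\qquad 0<\delta_h=O(h^{1-}). \]
Let $|P_2-P|\le\delta_h$. The map $P_1\mapsto P_2+P_1-\mathcal P(P_1)$ sends the closed ball of radius $2\delta_h$ around $P$ into itself. Brouwer's theorem gives $P_1$ in this ball with $\mathcal P(P_1)=P_2$.

If $P_2$ has simple roots, this train has $N$ distinct prescribed eigenvalues, and by Lemma \ref{lem:count} no others. Now let $P_2\to P$ through polynomials with simple roots, and pass to a convergent subsequence of the parameters. Since $a$ depends continuously on them, Hurwitz's theorem completes the proof.
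\end{proof}

In our notation, the symmetric configurations of \cite{GT} are
\[ b_k=(N+1-2k)\,b_*,\qquad G_{k+1,k}\tau_k^2=k(N-k)\,\beta_*,\qquad \beta_*\neq0. \]
They come from the $N$-dimensional representation of $sl(2)$, and their eigenvalues are $z_j=(N+1-2j)\sqrt{b_*^2+\beta_*}$. If $b_*^2+\beta_*\notin[0,\infty)$, they are in FAR for small $h$, with no correction. If $b_*^2+\beta_*>0$, Theorem \ref{th:3} turns them into bound states of (\ref{eq:man}) whose eigenvalues are exactly equidistant. The amplitudes and velocities change by $O(h^{2-})$, and the distances and phases by $O(h^{1-})$.

\subsection{Explicit Values for Two-Component Polarizations}

For two components, let $\vec S_k$ be the unit Stokes vector of $\vec n_k$, whose entries are the expectations of the Pauli matrices. Let the neighbors be in phase. Then \emph{$G$ is real if and only if all $\vec S_k$ lie on one great circle.}

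Indeed, if $G$ is real, a unitary transformation makes all $\vec n_k$ real, and the Stokes vectors of real vectors lie on a great circle. Conversely, if the $\vec S_k$ lie on a great circle, a unitary transformation makes each $\vec n_k$ real up to a phase. The conditions $G_{k+1,k}>0$ force these phases to agree modulo $\pi$, so $G$ is real.

The product $G_{k,k+1}G_{k+1,k+2}G_{k+2,k}$ is the Bargmann invariant of three polarizations \cite{Bar}, and its argument is their Pancharatnam phase \cite{Pan}. Writing it as the trace of three projectors gives
\[ \im G_{k+2,k}=\frac{\vec S_k\cdot(\vec S_{k+1}\times\vec S_{k+2})}{4\,G_{k+1,k}\,G_{k+2,k+1}} . \]
So for $d=2$ the drift (\ref{eq:drift}) is driven by these triple products.

\begin{itemize}
\item Take three solitons with $\nu_k=\frac12$, $\mu_k=0$, equal distances $r_0$, and
\[ \vec n_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\vec n_2=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix},\qquad
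\vec n_3=\frac{e^{-i\pi/4}}{\sqrt2}\begin{pmatrix}1\\i\end{pmatrix}. \]
Then $G_{21}=G_{32}=1/\sqrt2$ and $\im G_{31}=\frac12$. With $h=e^{-r_0/2}$ we have $P=z^3-\sqrt2\,z$ and $\mathcal W=\frac12$. The GCTC predicts three zero velocities. The true velocities, ordered by $z_j$, are
\[ -\frac{e^{-r_0}}{2\sqrt2},\qquad \frac{e^{-r_0}}{\sqrt2},\qquad -\frac{e^{-r_0}}{2\sqrt2}, \]
up to $O(h^{3-})$. The train is not bound.

\item The five-soliton examples of \cite{GT} have, up to phases,
\[ \vec n_k=\big(\cos\tfrac{k\theta}2\,e^{ik\gamma/2},\ \sin\tfrac{k\theta}2\,e^{-ik\gamma/2}\big)^T,\qquad
\theta=\frac{2\pi}{13},\quad \gamma=\frac{2\pi}{g_0},\quad g_0\in\{4,8,9\}. \]
Thus $\vec S_k=(\sin k\theta\cos k\gamma,\,-\sin k\theta\sin k\gamma,\,\cos k\theta)$, and
\[ \vec S_{k-1}\cdot(\vec S_k\times\vec S_{k+1})=-2\sin\gamma\,\cos k\theta\,\big[(1-\cos\gamma)\sin^2k\theta+\cos\gamma\,\sin^2\theta\big]. \]
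This is nonzero for $k=2,3,4$. Hence no neighbors are orthogonal, and no choice of phases makes $G$ real. By Theorem \ref{th:2}, almost every well separated train at rest with these polarizations is in FAR.
\end{itemize}

\section*{Conclusions and Discussion}

The two regimes of the GCTC have different status for the Manakov system. FAR persists. The generic BSR persists when the Gram matrix is real, and is otherwise replaced by FAR for almost all amplitudes and positions. For any polarizations with non-orthogonal neighbors, a small correction of the train restores BSR.

This also gives a limit of applicability of the chain. In the typical case $d=2$ the internal frequencies of the predicted bound state are of order $\epsilon^{1/2}$, while the drift velocities are of order $\epsilon$. The bound state therefore oscillates on a much shorter time scale than that of the drift, but under the hypothesis of Corollary \ref{cor:break}(ii) it has broken up by a time of order $\epsilon^{-1}\log(1/\epsilon)$.

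Our thresholds for $h$ and $r$ depend on $N$ and are not explicit. We therefore do not claim that this drift causes the escape of solitons seen in the particular simulations of \cite{GT}. Explicit thresholds, and a description of the exceptional set in Theorem \ref{th:2}, are left open.

\end{document}
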